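\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Thm}[Lem]{Theorem}
\newtheorem*{thm1}{Theorem 1}
\newtheorem*{thm2}{Theorem 2}
\newtheorem*{Quest}{Question}
\theoremstyle{definition}
\newtheorem{Rem}[Lem]{Remark}

\newcommand{\co}{\mathbb{C}}
\newcommand{\qu}{\mathbb{Q}}
\newcommand{\Ps}{\mathbb{P}}
\newcommand{\Pd}[1]{(\mathbb{P}^{#1})^\vee}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\I}{\mathcal I}
\newcommand{\K}{\mathcal K}
\newcommand{\Q}{\mathcal Q}
\renewcommand{\O}{\mathcal O}
\newcommand{\col}{\colon}
\newcommand{\ra}{\rightarrow}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Recovering hypersurfaces from multitangent hyperplanes]
{Recovering projective hypersurfaces from their multitangent hyperplanes}
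\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Is a smooth complex hypersurface of degree $d$ in $\Ps^n$ determined by the hyperplanes tangent to it at $n$ points? For $n=2$ this is the question of Caporaso and Sernesi on bitangent lines. We prove that the answer is yes for the general hypersurface, for all but finitely many pairs $(n,d)$ with $n,d\ge 3$. We also prove that every smooth surface of degree at least four in $\Ps^3$ is determined by its scheme of tritangent planes, defined as the triple point scheme of the Gauss map.
\end{abstract}

\maketitle

\section{Introduction}

Several theorems assert that a projective curve is determined by finitely many points of its dual variety. Caporaso and Sernesi proved in \cite{CS1} that a general plane curve of degree at least four is determined by its bitangents, and Lehavi removed the generality assumption for quartics in \cite{L}. The corresponding statements for theta hyperplanes are proved in \cite{CS2} for general canonical curves and in \cite{GS} for general principally polarized abelian varieties.

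Here we study the same problem for hypersurfaces of higher dimension. A general hypersurface in $\Ps^n$ has finitely many hyperplanes tangent to it at $n$ linearly independent points. We call them the \emph{$n$-tangent hyperplanes}. For surfaces in $\Ps^3$ they were counted by Salmon \cite{Sa}; a general quartic surface, for instance, has $3200$ of them. Modern treatments of the enumerative problem are in \cite{V,K,Oh}. Dimca and Ilardi \cite{DI} proved that, for $n,d\ge3$, the dual of a general hypersurface of degree $d$ has a normal crossing point of multiplicity $n$, and that the dual of any smooth one has a point of multiplicity at least $n$. We know of no earlier work deciding whether these points determine the hypersurface when $n\ge3$ and $d\ge4$, not even for quartic surfaces.

Our first result, proved as Theorem \ref{main}, concerns general hypersurfaces. Its input is an unordered finite set of hyperplanes, with no information on the points of contact.

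\begin{thm1}
For all but finitely many pairs $(n,d)$ with $n,d\ge3$, a general complex hypersurface $X\subset\Ps^n$ of degree $d$ is determined, among all smooth hypersurfaces of degree $d$, by the set of its $n$-tangent hyperplanes. More precisely, the dual of $X$ is the only hypersurface of degree at most $d(d-1)^{n-1}$ in $\Pd n$ having multiplicity at least $n$ at each point of this set. There is no exceptional pair with $d\ge 2n+4$, nor with $n=3$ and $d\ge4$.
\end{thm1}

Thus the equation of the dual of $X$ is found by solving a linear system. The proof starts from the argument of \cite[Section 1.2]{CS1} for plane curves of degree at least five: two distinct dual curves with the same nodes would violate B\'ezout's theorem. For $n\ge3$ two hypersurfaces may share any number of singular points, so we apply B\'ezout's theorem $n-1$ times, along the loci of hyperplanes tangent at $n-1,n-2,\dots,1$ points. In Proposition \ref{crit} we show that all these steps succeed as soon as the number of $n$-tangent hyperplanes exceeds half of an a priori upper bound. In Section \ref{limits} we estimate this number by specializing to the Fermat hypersurface. The estimate depends on the probability that a random matrix of roots of unity is singular, which a theorem of Tao and Vu \cite{TV} bounds uniformly in $d$.

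For surfaces we can also treat the special members of the family. There tritangent planes may collide or move in a pencil, and we keep track of their scheme structure. Following the definition of multiple point schemes in \cite{MP,KLU}, we let the \emph{tritangent scheme} $\Sigma(X)\subset\Pd3$ of a smooth surface $X$ be defined by the second Fitting ideal of $\gamma_*\O_X$, where $\gamma$ is the Gauss map. Its points are the planes whose scheme of contact with $X$ has length at least three. So infinitely near points of contact are allowed, as happens for a section with a tacnode, or with a node and a cusp. The following is Theorem \ref{every}.

\begin{thm2}
Let $X$ and $X'$ be smooth complex surfaces of degree at least four in $\Ps^3$. If $\Sigma(X)=\Sigma(X')$ as subschemes of $\Pd3$, then $X=X'$.
\end{thm2}

To prove it we pull $\gamma_*\O_X$ back to curves in $\Pd3$ and compute the length of the torsion by duality. Comparing the results for $X$ and $X'$ shows first that the curves of bitangent planes of $X$ are multiple curves of the dual of $X'$, and then that the two duals coincide.

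We do not determine the exceptional pairs of Theorem 1, since our bound for their number is not explicit. We also leave the following question unanswered.

\begin{Quest}
For $n\ge4$, is every smooth hypersurface of large degree in $\Ps^n$ determined by the $n$-fold point scheme of its Gauss map?
\end{Quest}

\subsection{Notation}\label{Not}

We work over $\co$, with $n\ge3$ and $d\ge3$. We denote by $S$ the space of forms of degree $d$ in $x_0,\dots,x_n$, by $Z(F)$ the zero scheme of a form $F$, and we set
\[
D:=d(d-1)^{n-1}.
\]
A form in $S$ is \emph{generic} if its coefficients are algebraically independent over $\qu$.

Let $X=Z(F)\subset\Ps^n$ be smooth of degree $d$. We use the following standard facts. The Gauss map $\gamma\col X\ra\Pd n$ is finite, it satisfies $\gamma^*\O(1)=\O_X(d-1)$, and it is birational onto the dual hypersurface $X^\vee$, which has degree $D$. It ramifies along the divisor cut on $X$ by the Hessian of $F$. By biduality, $X^\vee$ determines $X$.

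The fiber $\gamma^{-1}(H)$ is the singular scheme of $X\cap H$, and it is defined in $H$ by the partial derivatives of $F|_H$. We write $\tau_X(H)$ for its length. Its reduced points are the nodes of $X\cap H$. By \cite{Di}, the multiplicity of $X^\vee$ at $H$ is the sum of the Milnor numbers of the singular points of $X\cap H$. Together with B\'ezout's theorem in an affine chart of $H$, this gives
\begin{equation}\label{milnor}
\tau_X(H)\le\mult_HX^\vee\le(d-1)^{n-1},
\end{equation}
and the first inequality is an equality if $X\cap H$ is nodal. Finally, $T(X)\subset\Pd n$ is the set of hyperplanes tangent to $X$ at $n$ linearly independent points.

\section{Limits of multitangent hyperplanes}\label{limits}

In this section we bound from below the number of $n$-tangent hyperplanes of a general hypersurface, by exhibiting many of their limits on the Fermat hypersurface.

For $1\le k\le n$, let $\I_k$ be the variety of tuples $(F,H,p_1,\dots,p_k)$, where $F\in S$, $H$ is a hyperplane, and $p_1,\dots,p_k$ are linearly independent points of $H$ at which all the partial derivatives of $F|_H$ vanish. It is defined over $\qu$. We denote by $\I_k(F)$ its fiber over $F$.

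\begin{Lem}\label{incid}
The variety $\I_k$ is smooth and irreducible, of dimension $\dim S+n-k$. At its general point, $Z(F|_H)$ has nodes at $p_1,\dots,p_k$ and no other singular point.
\end{Lem}

\begin{proof}
The tuples $(H,p_1,\dots,p_k)$ form a smooth irreducible variety of dimension $n+k(n-1)$. Fix one, and choose coordinates $y_1,\dots,y_n$ on $H$ in which $p_i$ is the $i$-th coordinate point. The condition on $F|_H$ is the vanishing of the coefficients of $y_i^{d-1}y_j$, for $i\le k$ and $j\le n$. These $kn$ monomials are distinct because $d\ge3$. Hence $\I_k$ is a vector bundle of rank $\dim S-kn$ over the variety of tuples, which proves the first assertion.

The forms $F|_H$ range over the span of the monomials of degree at most $d-2$ in each of $y_1,\dots,y_k$. Among them are $y_j^d$ for $j>k$, and $y_a^{d-2}y_by_c$ for distinct $a,b,c$. So the base locus is contained in the union of the points $p_i$ and of the lines joining two of them. By Bertini's theorem, the general member is smooth elsewhere.

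Let $a,b\le k$ be distinct. If $d\ge4$, the monomial $y_a^{d-2}y_b^2$ shows that $p_a$ and $p_b$ are the only base points on their line. If $d=3$, choose $c\ne a,b$. On this line, the derivative of the general member with respect to $y_c$ is a non-zero multiple of $y_ay_b$. In both cases the general member is singular only at the $p_i$.

Its quadratic part at $p_a$ is the coefficient of $y_a^{d-2}$. This can be the sum of all the products $y_by_c$ with $b<c$ different from $a$, which is a non-degenerate form in $n-1\ge2$ variables. Hence $p_a$ is a node of the general member.
\end{proof}

Let $F$ be generic. Then $Z(F)$ is smooth. By Lemma \ref{incid} and generic smoothness, $\I_k(F)$ is empty or smooth of pure dimension $n-k$, and it has a dense open subset on which the hyperplane section has exactly $k$ singular points, all nodes. The projection
\[
h\col\I_k(F)\ra\Pd n
\]
has finite fibers, because $\gamma$ is finite. If $Z\subset\I_k(F)$ is a subvariety of pure dimension $r$, we let $\deg Z$ be the number of points of $Z$ that $h$ sends to a general linear subspace of codimension $r$. Set
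\[
\delta_k:=\deg\I_k(F).
\]
These numbers do not depend on the generic form $F$. We have $\delta_1=D$ and $\delta_n=n!\cdot\#T(Z(F))$.

Put $q:=d-1$. Among the $n\times(n+1)$ matrices whose entries are $q$-th roots of unity, let $P(n,d)$ be the proportion of those whose $n\times n$ minors are all non-zero.

\begin{Prop}\label{fermat}
We have $\delta_n\ge P(n,d)\,D^n$.
\end{Prop}

\begin{proof}
Let $F_0:=x_0^d+\dots+x_n^d$, whose Gauss map is $[x_i]\mapsto[x_i^q]$. Consider the matrices $\zeta=(\zeta_{ji})$ of $q$-th roots of unity, with $1\le j\le n$ and $0\le i\le n$, whose maximal minors are non-zero and whose first row and first column consist of ones. Multiplying rows and columns by roots of unity does not affect the vanishing of a minor, so there are $P(n,d)\,q^{n(n-1)}$ such matrices.

The kernel of such a $\zeta$ is spanned by a vector $(1,b_1,\dots,b_n)$ with all $b_i\neq0$. There are $d^n$ vectors $c=(1,c_1,\dots,c_n)$ with $c_i^d=b_i$. For each of them, set
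\[
p_j:=[1,\zeta_{j1}c_1,\dots,\zeta_{jn}c_n],\qquad j=1,\dots,n.
\]
Since $\zeta_{ji}^d=\zeta_{ji}$, the points $p_j$ lie on $Z(F_0)$. Since $\zeta_{ji}^q=1$, they have the same tangent hyperplane. They are linearly independent because $\zeta$ has rank $n$. Thus we get a point of $\I_n(F_0)$, from which $c=p_1$ and $\zeta$ can be read off.

This point is isolated in $\I_n(F_0)$. Indeed, at a nearby point the ratios between the affine coordinates of $p_j$ and those of $p_1$ are $q$-th roots of unity, hence equal to the $\zeta_{ji}$. The $d$-th powers of the coordinates of $p_1$ then form a vector in the kernel of $\zeta$, which leaves finitely many possibilities.

We have found $P(n,d)\,q^{n(n-1)}d^n=P(n,d)\,D^n$ isolated points of $\I_n(F_0)$. The map $\I_n\ra S$ is a morphism of smooth varieties of the same dimension, so it is open in the classical topology near each of these points. Therefore every fiber close to $\I_n(F_0)$ has at least that many points. Generic forms are dense in $S$, and the result follows.
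\end{proof}

We need the following special case of \cite[Theorem 2.5]{TV}. There is an absolute constant $C$ with this property. Let $\alpha$ be a complex random variable with $|\alpha|\le1$ such that
\begin{equation}\label{moment}
\mathbf E\bigl[(\re(z\alpha-w))^2\bigr]\ge\tfrac12(\re z)^2\quad\text{for all }z,w\in\co.
\end{equation}
Then an $n\times n$ matrix of independent copies of $\alpha$ is singular with probability at most $Cn^{-2}$.

\begin{Lem}\label{prob}
We have
\[
1-P(n,d)<\frac{n+1}{d-2}\qquad\text{and}\qquad 1-P(n,d)\le\frac{C(n+1)}{n^2}.
\]
In particular, there is an integer $n_0$ such that $P(n,d)>1/2$ whenever $d\ge2n+4$ or $n\ge n_0$.
\end{Lem}

\begin{proof}
Let $\sigma$ be the probability that an $n\times n$ matrix of independent uniformly distributed $q$-th roots of unity is singular. Then $1-P(n,d)\le(n+1)\sigma$.

For the first bound we use Odlyzko's observation \cite{Od}. A subspace of $\co^n$ of dimension $i$ projects injectively to some set of $i$ coordinates, so it contains at most $q^i$ vectors of $q$-th roots of unity. Hence row $i+1$ lies in the span of the previous rows with probability at most $q^{i-n}$, and
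\[
\sigma\le\sum_{i=1}^{n-1}q^{i-n}<\frac1{q-1}.
\]

For the second bound, let $\alpha$ be a uniformly distributed $q$-th root of unity. Since $\mathbf E[\alpha]=0$, the left side of \eqref{moment} is at least $\mathbf E[(\re z\alpha)^2]$. This equals $(\re z)^2$ if $q=2$, and $|z|^2/2$ if $q\ge3$. So \eqref{moment} holds, and $\sigma\le Cn^{-2}$.
\end{proof}

\section{Recovering general hypersurfaces from multitangent hyperplanes}\label{rec}

Fix a generic form $F$ and set $X:=Z(F)$. Until the end of the proof of Proposition \ref{crit} we assume that $\delta_n>0$. Then all the varieties $\I_k(F)$ are non-empty, and we define
\[
\rho_k:=\delta_{k+1}/\delta_k,\qquad 1\le k\le n-1.
\]

\begin{Lem}\label{bezout}
Let $1\le k\le n-1$, and let $G$ be a non-zero form of degree $m$ on $\Pd n$ with multiplicity at least $k+1$ at every point of $h(\I_{k+1}(F))$. Let $Z$ be an irreducible component of $\I_k(F)$. If $G$ has multiplicity $j\le k$ at the general point of $h(Z)$, then
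\[
(k+1-j)\,\rho_k\le m-j.
\]
\end{Lem}

\begin{proof}
Let $\pi\col\I_{k+1}(F)\ra\I_k(F)$ forget the last point. It commutes with $h$, and it is injective on the dense open set where the hyperplane section has exactly $k+1$ singular points. The components of $\I_k(F)$ are disjoint, so $\pi^{-1}(Z)$ is a union of components of $\I_{k+1}(F)$. Hence the closure $W$ of its image in $Z$ is a divisor, and $\deg W=\deg\pi^{-1}(Z)$.

Since $\I_k$ is irreducible and defined over $\qu$, its fiber $\I_k(F)$ is irreducible over the field generated by the coefficients of $F$. The automorphisms of $\co$ fixing this field therefore permute the components of $\I_k(F)$ transitively. They commute with $\pi$ and preserve degrees. So neither $\deg Z$ nor $\deg\pi^{-1}(Z)$ depends on $Z$, and
\begin{equation}\label{ratio}
\deg W=\rho_k\deg Z.
\end{equation}

Some partial derivative $G'$ of $G$ of order $j$ does not vanish identically on $h(Z)$. It has multiplicity at least $k+1-j$ at the points of $h(\I_{k+1}(F))$, so $h^*G'$ vanishes to order at least $k+1-j$ along $W$. By Zariski's main theorem, the smooth variety $Z$ is open in the normalization $\overline Z$ of $\overline{h(Z)}$ in the function field of $Z$. On the projective variety $\overline Z$, the divisor of $h^*G'$ is effective of degree $(m-j)\deg Z$. Hence $(k+1-j)\deg W\le(m-j)\deg Z$, and we conclude by \eqref{ratio}.
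\end{proof}

\begin{Prop}\label{crit}
Assume that $\rho_k>D/2$ for $1\le k\le n-1$. Then $X^\vee$ is the only hypersurface of degree at most $D$ with multiplicity at least $n$ at every point of $T(X)$. The assumption is satisfied if $\delta_n>D^n/2$.
\end{Prop}

\begin{proof}
The hypersurface $X^\vee$ has the stated multiplicities, by \eqref{milnor}. Let $G\neq0$ be any form of degree $m\le D$ that has them. We show by descending induction on $k$ that $G$ has multiplicity at least $k$ at every point of $h(\I_k(F))$.

For $k=n$ this is the hypothesis. Suppose that it holds for $k+1$ and fails for $k$. By semicontinuity, $G$ has multiplicity $j\le k-1$ at the general point of the image of some component of $\I_k(F)$. Lemma \ref{bezout} gives $2\rho_k\le D$, a contradiction. For $k=1$ we obtain that $G$ vanishes on $X^\vee$, so $G$ is an equation of $X^\vee$.

For the last assertion, apply Lemma \ref{bezout} to an equation of $X^\vee$. At the general point of each component of $\I_k(F)$ the hyperplane section has exactly $k$ singular points, all nodes. Thus $j=k$, and
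\begin{equation}\label{upper}
\rho_k\le D-k.
\end{equation}
It follows that $\delta_n=D\rho_1\cdots\rho_{n-1}\le D^{n-1}\rho_k$ for every $k$. Hence $\delta_n>D^n/2$ implies $\rho_k>D/2$.
\end{proof}

\begin{Thm}\label{main}
Let $n,d\ge3$, let $n_0$ be as in Lemma \ref{prob}, and assume one of the following conditions:
\begin{itemize}
\item[(i)] $d\ge2n+4$;
\item[(ii)] $n\ge n_0$;
\item[(iii)] $n=3$ and $d\ge4$.
\end{itemize}
Let $X\subset\Ps^n$ be a general hypersurface of degree $d$. Then $T(X)$ is finite, and $X^\vee$ is the only hypersurface of degree at most $D$ with multiplicity at least $n$ at every point of $T(X)$. In particular, if $X'$ is a smooth hypersurface of degree $d$ tangent to each hyperplane of $T(X)$ at $n$ or more points, then $X'=X$.
\end{Thm}

\begin{proof}
Assume first that $X$ is defined by a generic form. In cases (i) and (ii), Proposition \ref{fermat} and Lemma \ref{prob} give $\delta_n>D^n/2$, and Proposition \ref{crit} applies.

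In case (iii) only the degrees $4\le d\le9$ remain. By Salmon's formulas (see \cite{Sa,V} or \cite[Proposition 3.1]{CD}), the degree $N_2$ of the curve of binodal plane sections of $X$ and the number $N_3$ of trinodal plane sections satisfy
\begin{align*}
2N_2&=d(d-1)(d-2)(d^3-d^2+d-12),\\
6N_3&=d(d-2)(d^7-4d^6+7d^5-45d^4+114d^3-111d^2+548d-960).
\end{align*}
Three nodes of a plane section of $X$ are never collinear. For $d\le5$ their line would lie on $X$, and $X$ contains no lines. For $d\ge6$ three collinear double points impose nine independent conditions on plane curves of degree $d$, while a plane with three collinear points depends on eight parameters. Therefore $\delta_2=2N_2$ and $\delta_3=6N_3$.

For $d=4$ we get $(\delta_1,\delta_2,\delta_3)=(36,960,19200)$, so $\rho_1=80/3$ and $\rho_2=20$ both exceed $D/2=18$. For the other degrees the values are
\[
\begin{array}{c|ccccc}
d&5&6&7&8&9\\ \hline
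D&80&150&252&392&576\\
\delta_3&339450&2697120&13968150&55119360&179763570
\end{array}
\]
and $\delta_3>D^3/2$ in each column. Again Proposition \ref{crit} applies.

By Chevalley's theorem, the forms defining a smooth $X$ for which the first assertion holds make up a constructible subset of $S$ defined over $\qu$. This subset contains a generic form, so it contains a non-empty Zariski open set.

Finally, let $X'$ be as in the statement. Its dual has degree $D$ and, by \eqref{milnor}, multiplicity at least $n$ at the points of $T(X)$. Hence $X'^\vee=X^\vee$, and $X'=X$.
\end{proof}

\begin{Rem}
For general $X$, Proposition \ref{fermat} and \eqref{upper} give
\[
P(n,d)\,\frac{D^n}{n!}\le\#T(X)\le\binom Dn.
\]
By Lemma \ref{prob}, the number of $n$-tangent hyperplanes is asymptotic to $D^n/n!$ as $n+d\ra\infty$.
\end{Rem}

\section{Tritangent planes of smooth surfaces}\label{surfaces}

From now on $n=3$, and $X\subset\Ps^3$ is an arbitrary smooth surface of degree $d\ge4$. Set
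\[
\A:=\gamma_*\O_X,\qquad\kappa:=\frac{5d-8}{d-1}.
\]
Recall that $\Sigma(X)$ is defined by the second Fitting ideal of $\A$. In a local presentation of $\A$ with $r$ generators, this is the ideal of the minors of size $r-2$.

We first attach numerical invariants to a non-constant morphism $\beta\col B\ra\Pd3$, where $B$ is a smooth irreducible projective curve. Let $e:=\deg\beta^*\O(1)$, let $k$ be the rank of $\beta^*\A$, and let $t$ be the length of its torsion subsheaf. Fix $b\in B$ with local parameter $u$, and set $H:=\beta(b)$ and $\tau:=\tau_X(H)$. Let $a_b\ge1$ be the order at $b$ of the pullback of the maximal ideal of $H$. Near $H$, the sheaf $\A$ has a presentation with $\tau$ generators whose matrix vanishes at $H$. Hence
\begin{equation}\label{smith}
(\beta^*\A)_b\simeq\bigoplus_{i=1}^{\tau}\O_{B,b}/(u^{\lambda_i}),\qquad
\infty\ge\lambda_1\ge\dots\ge\lambda_\tau\ge a_b,
\end{equation}
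where $u^\infty=0$. We put $\lambda_i:=0$ for $i>\tau$. Exactly $k$ of the $\lambda_i$ are infinite, and
\[
t=\sum_{b\in B}t_b,\qquad t_b:=\sum_{i>k}\lambda_i.
\]
Fitting ideals commute with base change, so the ideal of $\beta^{-1}(\Sigma(X))$ has order $\sum_{i\ge3}\lambda_i$ at $b$.

\begin{Lem}\label{torsion}
With the above notation, the following hold.
\begin{itemize}
\item[(i)] If $k\le1$, then $t=(D-k\kappa)e$. If $k=0$, then $t_b$ is the order of $\beta^*X^\vee$ at $b$.
\item[(ii)] Assume that $\gamma^{-1}(\beta(b))$ consists of two reduced points for general $b$. Then $t\ge(D-2\kappa)e$. If equality holds, then $\gamma^{-1}(\beta(b))$ has at least two distinct points for every $b$.
\end{itemize}
\end{Lem}

\begin{proof}
The sheaf $\A$ is Cohen--Macaulay with support of codimension one. So it has a resolution
\[
0\ra\E_1\xrightarrow{\ \varphi\ }\E_0\ra\A\ra0
\]
by vector bundles. Since $\gamma$ is birational onto its image, $\det\varphi$ is an equation of $X^\vee$. This proves the assertions for $k=0$. By duality for the finite morphism $\gamma$, the cokernel of the transpose of $\varphi$ is
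\[
\mathcal Ext^1(\A,\O)\simeq\gamma_*\bigl(\omega_X\otimes\gamma^*\O(4)\bigr)\simeq\gamma_*\O_X(5d-8).
\]

Let $\K$ be the kernel of $\beta^*\varphi$, and let $\Q$ be the quotient of $\beta^*\A$ by its torsion. Taking degrees, we find
\begin{equation}\label{degrees}
De=t+\deg\Q-\deg\K.
\end{equation}
The sheaf $\Q$ is a sheaf of algebras. Its spectrum is a closed subscheme $W\subset B\times X$, finite and flat of degree $k$ over $B$. The bundle $\K^\vee$ is the cokernel of the transpose of $\beta^*\varphi$ modulo torsion. It is therefore the direct image on $B$ of $\O_X(5d-8)|_W$. Now $\O_X(d-1)|_W$ is the pullback of $\beta^*\O(1)$ and has degree $ke$, so $\O_X(5d-8)|_W$ has degree $k\kappa e$. By Riemann--Roch, $\deg\K^\vee=\deg\Q+k\kappa e$, and \eqref{degrees} becomes
\[
t=(D-k\kappa)e-2\deg\Q.
\]

If $k=1$, then $\Q=\O_B$, and (i) follows. In case (ii) we have $k=2$, and the discriminant of $W\ra B$ is a non-zero section of $(\det\Q)^{-2}$. Hence $\deg\Q\le0$. If $\deg\Q=0$, then $W\ra B$ is \'etale, and its fiber over $b$ gives two distinct points of $\gamma^{-1}(\beta(b))$.
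\end{proof}

The next two lemmas describe $\gamma$ away from finitely many of its fibers.

\begin{Lem}\label{line}
Let $Z\subset X^\vee$ be an irreducible curve and $H$ a general point of $Z$. Let $\Lambda_H\subset H$ be the line dual to the tangent line to $Z$ at $H$. Then $\gamma^{-1}(H)$ is a subscheme of $\Lambda_H$, and $\tau_X(H)\le d-1$.
\end{Lem}

\begin{proof}
Parametrize $Z$ near $H$ by linear forms $\ell_s$, with $H=Z(\ell_0)$. As $H$ is general, over a neighborhood of $H$ in $Z$ the scheme $\gamma^{-1}(Z)$ is flat and its reduction is \'etale. So every $p\in\gamma^{-1}(H)$ extends to a holomorphic section $p(s)$, along which the fibers of $\gamma$ have constant length $c$. The differential of $\gamma$ at $p$ is non-zero on the tangent vector of this section. Hence $\gamma^{-1}(H)$ has embedding dimension at most one at $p$.

Trivialize $\O_X(1)$ near $p$, and let $f_s$ be the function on $X$ corresponding to $\ell_s$. The fiber of $\gamma$ over $[\ell_s]$ is defined by $f_s$ and its first derivatives. Thus the quadratic part of $f_0$ at $p$ is non-zero. By the splitting lemma with parameters, there are coordinates $v_1,v_2$ centered at $p(s)$, depending holomorphically on $s$, in which
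\[
f_s=v_1^2+g_s(v_2).
\]
Here $g_s$ has order $c+1$ for every $s$. Differentiating with respect to $s$ at $s=0$, we get
\[
\dot f=2v_1\dot v_1+g_0'(v_2)\,\dot v_2+\dot g(v_2)\in(v_1,v_2^c),
\]
and $(v_1,v_2^c)$ is the ideal of $\gamma^{-1}(H)$ at $p$. So both $\ell_0$ and $\dot\ell$ vanish on $\gamma^{-1}(H)$, and they are the equations of $\Lambda_H$.

Finally, $\gamma^{-1}(H)$ is finite and is cut out in $H$ by forms of degree $d-1$. One of them does not vanish identically on $\Lambda_H$, so $\tau_X(H)\le d-1$.
\end{proof}

\begin{Lem}\label{polar}
Let $\Pi\subset\Pd3$ be a general plane, and set $B:=\gamma^{-1}(\Pi)$ and $\beta:=\gamma|_B$. Then $B$ is smooth and irreducible, $e=D$ and $k=1$. If $b\in B$ and $\tau:=\tau_X(\beta(b))\ge2$, then $\tau\le d-1$ and
\[
\lambda_2=\dots=\lambda_\tau=a_b.
\]
\end{Lem}

\begin{proof}
The first assertion follows from Bertini's theorem and the birationality of $X\ra X^\vee$. The locus $\{\tau_X\ge2\}$ has dimension at most one, and $\Pi$ meets it only at general points of its one-dimensional components. Hence Lemma \ref{line} applies to $H:=\beta(b)$, and $\tau\le d-1$.

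The plane $\Pi$ parametrizes the planes through a general point $o\in\Ps^3$. The lines attached by Lemma \ref{line} to the points of $\{\tau_X\ge2\}$ sweep out a set of dimension at most two. Hence $o\in H\setminus\Lambda_H$. Choose a basis $\ell_0,\ell_1,\ell_2$ of the linear forms vanishing at $o$, such that $H=Z(\ell_0)$ and $\ell_2$ has no zero on $\gamma^{-1}(H)$. The function $z:=-\ell_1/\ell_2$ is an affine coordinate on $\Lambda_H$. By Lemma \ref{line}, it embeds the scheme $\gamma^{-1}(H)=\beta^{-1}(H)$ in $\mathbb A^1$.

Take coordinates $x,y$ on $\Pi$ centered at $H$, the point $(x,y)$ being $[\ell_0+x\ell_1+y\ell_2]$, and view them as functions on $B$. The tangent plane to $X$ at a point of $B$ contains this point and the tangent line to $B$. Differentiating the first incidence relation and using the second, we get $\ell_1\,dx+\ell_2\,dy=0$ on $B$, that is
\[
dy=z\,dx.
\]
Let $b_1,\dots,b_r$ be the points of $\beta^{-1}(H)$, and write $a_i:=a_{b_i}$. At $b_i$ the order of $y$ is at least that of $x$, so we can choose a local parameter $u$ with $x=u^{a_i}$. If $z=z_i+z_i'u+\cdots$, then
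\[
w:=\frac yx=z_i+\frac{a_i}{a_i+1}\,z_i'u+\cdots.
\]
Since $z$ embeds the fiber, the $z_i$ are distinct, and $z_i'\ne0$ whenever $a_i\ge2$.

Let $R$ be the product of the completed local rings of $B$ at $b_1,\dots,b_r$. It is free of rank $\tau=\sum a_i$ over $\co[[x]]$. Let $M(x)$ be the matrix of multiplication by $w$ in some basis. By the above expansion, $w$ generates the algebra $R/xR=\prod\co[u]/(u^{a_i})$. Hence every eigenspace of $M(0)$ has dimension one.

The $\co[[x,y]]$-module $R$ is the completion of $\A|_\Pi=\beta_*\O_B$ at $H$, and it is presented by the matrix $y-xM(x)$. The pullback of this matrix to $B$ at $b$ is $x\,(w-M(x))$. The factor $x$ has order $a_b$, and the second factor has corank one at $b$. So $\tau-1$ of the exponents in \eqref{smith} equal $a_b$. The remaining one is infinite, because $k=1$.
\end{proof}

We now compare $X$ with a second smooth surface $X'$, of degree $d'$ with $4\le d'\le d$, and we mark the invariants of $X'$ with a prime. If $\Sigma(X)=\Sigma(X')$, then for every $\beta$ and every $b\in B$ we have
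\begin{equation}\label{same}
\sum_{i\ge3}\lambda_i=\sum_{i\ge3}\lambda_i'.
\end{equation}

\begin{Prop}\label{double}
Assume that $\Sigma(X)=\Sigma(X')$. Let $Z\subset\Pd3$ be an irreducible curve such that $\gamma^{-1}(H)$ consists of two reduced points for general $H\in Z$. Then $\tau_{X'}\ge2$ at every point of $Z$.
\end{Prop}

\begin{proof}
Let $\beta\col B\ra Z$ be the normalization, so that $k=2$. By semicontinuity it is enough to exclude $k'\le1$. Suppose that $k'\le1$.

By \eqref{same}, $t_b'\ge t_b$ for all $b$. As $\kappa<5$, Lemma \ref{torsion} gives
\[
D'e\ge t'\ge t>(D-10)e>0.
\]
If $d'<d$, then $D-D'\ge44$, which is impossible. So $d'=d$.

Set $m:=(d-1)^2$. By \eqref{milnor}, $\lambda_i'=0$ for $i>m$. The sequence $\lambda_i'$ is non-increasing, so the average of $\lambda'_{k'+1},\dots,\lambda'_m$ is at least the average of $\lambda'_3,\dots,\lambda'_m$. By \eqref{same}, this reads
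\begin{equation}\label{average}
\frac{t_b'}{m-k'}\ge\frac{t_b}{m-2},
\end{equation}
with equality only if $\lambda'_{k'+1}=\dots=\lambda'_m$. Put
\[
\eta:=d-\kappa=\frac{(d-2)(d-4)}{d-1}.
\]
Summing \eqref{average} over $b$, and using Lemma \ref{torsion} and $D=dm$, we obtain
\[
d+\frac{k'\eta}{m-k'}=\frac{t'}{(m-k')e}\ge\frac{t}{(m-2)e}\ge d+\frac{2\eta}{m-2}.
\]
If $d\ge5$, then $\eta>0$ and this is a contradiction.

If $d=4$, then $\eta=0$ and $m=9$. Equality then holds in Lemma \ref{torsion}(ii), and in \eqref{average} for every $b$. Choose $b$ with $t_b>0$ and set $H:=\beta(b)$. The first equality shows that $X\cap H$ has at least two singular points. The second shows that $\lambda_9'>0$, that is, $\tau_{X'}(H)=9$.

Now take for $\beta$ the inclusion of a general line through $H$, and consider the exponents \eqref{smith} at $H$. By Lemma \ref{torsion}(i) and \eqref{milnor}, both $\sum\lambda_i$ and $\sum\lambda_i'$ are at most $9$. Hence $\lambda'_1=\dots=\lambda'_9=1$, and \eqref{same} gives $\sum_{i\ge3}\lambda_i=7$. It follows that $\lambda_1=\lambda_2=1$, and then that $\tau_X(H)=9$.

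Two general linear combinations of the partial derivatives of the plane quartic $X\cap H$ define a complete intersection of length $9$. It contains the singular scheme, so the two coincide. Every cubic through this complete intersection belongs to the pencil defining it. Hence the three partial derivatives are linearly dependent, and the reduced curve $X\cap H$ is a union of four concurrent lines. Such a curve has only one singular point, a contradiction.
\end{proof}

\begin{Thm}\label{every}
Let $X,X'\subset\Ps^3$ be smooth surfaces of degree at least four. If $\Sigma(X)=\Sigma(X')$, then $X=X'$.
\end{Thm}

\begin{proof}
We may assume that $d'\le d$. Suppose that $X\ne X'$, so that $X^\vee\ne X'^\vee$. Let $\beta\col B\ra\Pd3$ be as in Lemma \ref{polar}. Then $k=1$ and $k'=0$, and Lemma \ref{torsion} gives
\begin{equation}\label{totals}
t=(D-\kappa)e,\qquad t'=D'e\le De.
\end{equation}
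Let $b\in B$ satisfy $t_b>0$, and set $H:=\beta(b)$ and $\tau:=\tau_X(H)$. By Lemma \ref{polar}, we have $2\le\tau\le d-1$ and $t_b=(\tau-1)a_b$. There are three cases.

\smallskip

(a) Suppose that $\tau\ge3$. Then $H\in\Sigma(X)=\Sigma(X')$, so $\lambda_1',\lambda_2'\ge a_b$ by \eqref{smith}. From \eqref{same} and Lemma \ref{polar} we get
\[
t_b'=\lambda_1'+\lambda_2'+(\tau-2)a_b\ge\tau a_b.
\]

(b) Suppose that $\gamma^{-1}(H)$ consists of two reduced points. Since $\Pi$ is general, $H$ is a general point of a curve $Z$ as in Proposition \ref{double}. So $\tau_{X'}(H)\ge2$, and again $t_b'\ge2a_b=\tau a_b$.

\smallskip

(c) Suppose that $\gamma^{-1}(H)$ is a single point of length two. Then $t_b=a_b=2$, and $b$ lies on the Hessian of $X$, which has degree $4(d-2)$. The curve $B\subset\Ps^3$ has degree $d(d-1)=e/(d-1)$ and is not contained in the Hessian. Hence the points of this type contribute at most $8(d-2)e/(d-1)$ to $t$.

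\smallskip

In cases (a) and (b) we have
\[
t_b'\ge\frac{\tau}{\tau-1}\,t_b\ge\frac{d-1}{d-2}\,t_b.
\]
Summing over these points and using \eqref{totals}, we find
\[
D\ge\frac{d-1}{d-2}\left(D-\frac{5d-8}{d-1}-\frac{8(d-2)}{d-1}\right),
\]
that is, $D\le13d-24$. But $D-13d+24=(d-2)(d^2-12)$ is positive for $d\ge4$. This contradiction proves that $X=X'$.
\end{proof}

\begin{thebibliography}{KLU}

\bibitem[CS1]{CS1} L. Caporaso and E. Sernesi, \emph{Recovering plane curves from their bitangents}, J. Algebraic Geom. \textbf{12} (2003), 225--244.

\bibitem[CS2]{CS2} L. Caporaso and E. Sernesi, \emph{Characterizing curves by their odd theta-characteristics}, J. Reine Angew. Math. \textbf{562} (2003), 101--135.

\bibitem[CD]{CD} C. Ciliberto and T. Dedieu, \emph{Limits of pluri-tangent planes to quartic surfaces}, arXiv:1304.7463.

\bibitem[Di]{Di} A. Dimca, \emph{Milnor numbers and multiplicities of dual varieties}, Rev. Roumaine Math. Pures Appl. \textbf{31} (1986), 535--538.

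\bibitem[DI]{DI} A. Dimca and G. Ilardi, \emph{On the duals of smooth projective complex hypersurfaces}, arXiv:2301.06952.

\bibitem[GS]{GS} S. Grushevsky and R. Salvati Manni, \emph{Gradients of odd theta functions}, J. Reine Angew. Math. \textbf{573} (2004), 45--59.

\bibitem[K]{K} M. Kazarian, \emph{Multisingularities, cobordisms, and enumerative geometry}, Russian Math. Surveys \textbf{58} (2003), 665--724.

\bibitem[KLU]{KLU} S. Kleiman, J. Lipman and B. Ulrich, \emph{The multiple-point schemes of a finite curvilinear map of codimension one}, Ark. Mat. \textbf{34} (1996), 285--326.

\bibitem[L]{L} D. Lehavi, \emph{Any smooth plane quartic can be reconstructed from its bitangents}, Israel J. Math. \textbf{146} (2005), 371--379.

\bibitem[MP]{MP} D. Mond and R. Pellikaan, \emph{Fitting ideals and multiple points of analytic mappings}, in: Algebraic geometry and complex analysis, Lecture Notes in Math. \textbf{1414}, Springer, 1989, 107--161.

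\bibitem[Od]{Od} A. Odlyzko, \emph{On subspaces spanned by random selections of $\pm1$ vectors}, J. Combin. Theory Ser. A \textbf{47} (1988), 124--133.

\bibitem[Oh]{Oh} T. Ohmoto, \emph{Universal polynomials for multi-singularity loci of maps}, arXiv:2406.12166.

\bibitem[Sa]{Sa} G. Salmon, \emph{A treatise on the analytic geometry of three dimensions}, 4th ed., Hodges, Figgis and Co., Dublin, 1882.

\bibitem[TV]{TV} T. Tao and V. Vu, \emph{Random matrices: the circular law}, Commun. Contemp. Math. \textbf{10} (2008), 261--307; arXiv:0708.2895.

\bibitem[V]{V} I. Vainsencher, \emph{Enumeration of $n$-fold tangent hyperplanes to a surface}, J. Algebraic Geom. \textbf{4} (1995), 503--526.

\end{thebibliography}

\end{document}
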